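\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GLn}{\mathrm{GL}_n(\mathbb{F}_q)}
\newcommand{\Mn}{\mathrm{M}_n(\mathbb{F}_q)}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\En}{\mathrm{En}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\numberwithin{equation}{section}

\title{Universality in every basis for random matrices over a finite field}
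\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k$ linearly independent functionals on the $n\times n$ matrices over a prime field $\FF_q$, and restrict each of them to a set of values. How many of the resulting matrices are invertible? We show that the expected asymptotic formula holds for every $k\le n^2$, for all functionals and for all sets with at least two elements, provided $q\le\exp(n^{1/400})$. The previous result for general functionals required intervals of length about $q^{1-n/k}$.

In probabilistic terms, the rank of a random matrix has the universal distribution as soon as its coordinates in \emph{some} basis are independent and uniform on such sets. We deduce a version of Koml\'os' theorem for random signed sums of any basis of $\mathrm{M}_n(\ZZ)$. No independence between rows or columns is available here. The proof combines Fourier analysis with B\'ezout's theorem, the reverse Minkowski theorem and sumset estimates.
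\end{abstract}

\section{Introduction}
Let $q$ be a prime. Given linearly independent linear functionals $L_1,\ldots,L_k\colon \Mn\to\FF_q$ and nonempty sets $I_1,\ldots,I_k\subseteq\FF_q$, put
\[
S((L_i)_{i=1}^k,(I_i)_{i=1}^k):=|\{g\in\GLn: L_i(g)\in I_i\text{ for all }1\le i\le k\}|.
\]
Gorodetsky \cite{Gor} raised the problem of estimating this quantity as $n\to\infty$. If invertibility were independent of the constraints, the answer would be $|\GLn|\prod_{i}(|I_i|/q)$. This prediction can fail completely when the $I_i$ are singletons: prescribe the first row to be zero. We prove that, in a wide range of $q$, it is correct whenever singletons are excluded. Implied constants are absolute throughout.

\subsection{General results}
\begin{thm}\label{thm:count}
Let $q\le\exp(n^{1/400})$ be a prime and let $1\le k\le n^2$. Let $L_1,\ldots,L_k\colon\Mn\to\FF_q$ be linearly independent linear functionals, and let $I_1,\ldots,I_k\subseteq\FF_q$ have at least two elements each. Then
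\[
S((L_i)_{i=1}^k,(I_i)_{i=1}^k)=|\GLn|\prod_{i=1}^k\frac{|I_i|}{q}\cdot\big(1+O\big(q^{-n^{1/400}}\big)\big).
\]
\end{thm}

For comparison, \cite[Theorem~1.3]{Gor} treats intervals of lengths $h_i<q$, with relative error
\[
O\Big(q^{k-n}\prod_{i=1}^k h_i^{-1}\min\{\sqrt{h_i},\log (h_i)+3\}\Big).
\]
This is small only if the geometric mean of the $h_i$ exceeds $q^{1-n/k}$, so for fixed $q$ it is limited to $k$ at most linear in $n$.

Theorem~\ref{thm:count} follows from a statement about the whole distribution of the rank. We write $d_{\TV}$ for total variation distance.

\begin{thm}\label{thm:rank}
Let $q\le\exp(n^{1/400})$ be a prime. Let $B_1,\ldots,B_{n^2}$ be a basis of $\Mn$ and let $B_0\in\Mn$. Let $\xi_1,\ldots,\xi_{n^2}$ be independent, each uniform on a subset of $\FF_q$ with at least two elements, and put $M=B_0+\sum_i\xi_iB_i$. If $G$ is uniform on $\Mn$, then
\[
d_{\TV}(\rank M,\rank G)\ll q^{-n^{1/400}}.
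\]
\end{thm}

The error is much smaller than $1/q$. So the theorem also gives an asymptotic formula for the number of constrained matrices of any fixed corank.

\subsection{Integer matrices}
Because $q$ may be large, Theorem~\ref{thm:rank} has a consequence in characteristic zero.

\begin{thm}\label{thm:int}
Suppose $B_1,\ldots,B_m\in\mathrm{M}_n(\ZZ)$ generate an additive subgroup of index at most $\exp(\frac1{10}\exp(n^{1/400}))$. Let $B_0\in\mathrm{M}_n(\ZZ)$, and let $\xi_1,\ldots,\xi_m$ be independent uniform signs. Then
\[
\PP\Big(\det\Big(B_0+\sum_{i=1}^m\xi_iB_i\Big)=0\Big)\ll\exp(-n^{1/400}).
\]
\end{thm}

By Hadamard's inequality, for large $n$ this covers any $n^2$ linearly independent integer matrices with entries bounded by $\exp(\exp(n^{1/500}))$. The theorem is a large-$n$ phenomenon. For $n=2$ we have
\[
\det\begin{pmatrix}\xi_1+\xi_2&\xi_3+\xi_4\\ \xi_3-\xi_4&\xi_1-\xi_2\end{pmatrix}=\xi_1^2-\xi_2^2-\xi_3^2+\xi_4^2,
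\]
so there are four linearly independent matrices all of whose signed sums are singular.

\subsection{Past works}
\subsubsection{Independent entries}
For the standard basis much more is known. Koml\'os \cite{Kom} proved that a random $0/1$ matrix is nonsingular with probability tending to $1$. For sign matrices, Kahn, Koml\'os and Szemer\'edi \cite{KKS} obtained an exponential bound, Tikhomirov \cite{Tik} found the exponential rate, and Hu, Song and Wu \cite{HSW} found the asymptotics. Over finite fields, universality of the probability of invertibility was studied by Charlap, Rees and Robbins \cite{CRR}, Kahn and Koml\'os \cite{KK}, Maples \cite{Map} and Wood \cite{Wood}, among others.

These arguments expose one row at a time, or factor $\PP(Mv=0)$ as a product over rows. Rajagopal \cite{Raj} allows each column to have independent coordinates in a basis of its own, but the columns remain independent. In Theorem~\ref{thm:rank} every $B_i$ may be invertible, and changing a single $\xi_i$ may change every entry of $M$.

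\subsubsection{Exponential sums}
The results of \cite{Gor} are based on Hodges' evaluation of $\sum_{g\in\GLn}\psi(\Tr(Ag))$. For the entries themselves, \cite[Theorem~1.9]{Gor} reaches intervals of length about $\sqrt q$, as does the earlier work of Ahmadi and Shparlinski \cite{AS} for fixed $n$.

\subsubsection{Littlewood--Offord theory}
Theorem~\ref{thm:int} bounds the probability that a random signed sum of vectors lies on a hypersurface. General results of this kind appear in \cite{MNV,FKS,GK}. They require the number of summands to be large in terms of the degree or the dimension. We have degree $n$, dimension $n^2$ and possibly only $n^2$ summands, which is outside their range.

\section{Strategy}\label{sec:strategy}
Put
\[
N=n^2,\qquad y=n^{1/400},\qquad r=\lfloor y\rfloor,\qquad \tau=n/y^8,\qquad \XX=\mathrm{M}_{n\times r}(\FF_q).
\]
Our assumption on $q$ reads $\log q\le y$. The theorems are trivial for bounded $n$, since $q$ is then bounded too. So in \S\ref{sec:strategy} and \S\ref{sec:proofs} we assume that $n$ exceeds a large absolute constant.

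The uniform distribution on a set of size at least $2$ is the average of the uniform distributions on its two-element subsets. After rescaling the $B_i$ and changing $B_0$, it therefore suffices to prove Theorem~\ref{thm:rank} when every $\xi_i$ is uniform on $\{0,1\}$.

Let $\psi(a)=e^{2\pi ia/q}$, and let $\|a\|$ be the distance from $a/q$ to the nearest integer. For $A\in\Mn$ and $J\subseteq\{1,\ldots,N\}$ define
\[
\Phi_J(A):=\sum_{i\in J}\|\Tr(AB_i)\|^2,\qquad \Phi:=\Phi_{\{1,\ldots,N\}}.
\]
The numbers $\Tr(AB_i)$ determine $A$, and we call them its \emph{coordinates}. The function $\sqrt\Phi$ is even and subadditive. Since $|\cos(\pi a/q)|\le e^{-4\|a\|^2}$, we have
\begin{equation}\label{eq:cos}
|\EE\,\psi(\Tr(AM))|\le e^{-4\Phi(A)}.
\end{equation}
For a subspace $V\subseteq\FF_q^n$, let $\cM_V$ be the space of $n\times n$ matrices whose columns lie in $V$. By orthogonality, any random matrix $M'$ satisfies
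\begin{equation}\label{eq:fourier}
\PP(M'V=0)=q^{-n\dim V}\sum_{A\in\cM_V}\EE\,\psi(\Tr(AM')).
\end{equation}
This leads us to the sums
\[
Z_V(\lambda):=\sum_{A\in\cM_V}e^{-\lambda\Phi(A)}.
\]
A matrix $X$ used as a subscript stands for its column space. Our main estimate says that, on average, only $A=0$ contributes.

\begin{prop}\label{prop:main}
If $X$ is uniform on $\XX$, then $\EE\, Z_X(4)\le1+3e^{-y^4}$.
\end{prop}

There are two inputs. The first is a much weaker bound, which however holds for subspaces of large dimension.

\begin{prop}\label{prop:crude}
Let $3\le b\le69$ and $1\le d\le n/y^{5b+12}$. If $X$ is uniform on $\mathrm{M}_{n\times d}(\FF_q)$, then
\[
\EE\, Z_X(y^{-7})\le\exp(dn/y^{b-2}).
\]
\end{prop}

The second concerns \emph{monotone families}. By this we mean a choice of a subspace $\cE_V\subseteq\cM_V$ for every subspace $V\subseteq\FF_q^n$, such that $\cE_{V'}\subseteq\cE_V$ whenever $V'\subseteq V$.

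\begin{prop}\label{prop:family}
Put $T_1=n/y^{59}$, $R=\lceil2T_1\rceil$ and $d=4Rr$. Let $(\cE_V)$ be a monotone family such that $\EE\dim\cE_{X'}\le3dn/y^7$ for uniform $X'\in\mathrm{M}_{n\times d}(\FF_q)$. Then the proportion of $X\in\XX$ for which $\cE_X$ contains some $A\ne0$ with $\Phi(A)\le\tau$ is less than $e^{-T_1}$.
\end{prop}

We attach a Euclidean lattice to each $V$. By the reverse Minkowski theorem, $Z_V(4)$ is close to $1$ unless this lattice has a dense sublattice. The densest sublattices define a monotone family, whose dimensions are bounded by Proposition~\ref{prop:crude}. Proposition~\ref{prop:family} then shows that dense sublattices are rare.

To prove Proposition~\ref{prop:family} we write the matrices in question as $XU(X)^T$. The dimension bound forces many linear relations among the values of $U$, and these make $U$ approximately additive. Differencing produces a large set of matrices with small $\Phi$ and small doubling, and we show that no such set exists.

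\subsection{Tools}
We quote the following results.
\begin{enumerate}
\item[(T1)] (Regev and Stephens-Davidowitz \cite{RS}.) Let $\Lambda\subseteq\RR^m$ be a lattice all of whose sublattices have determinant at least $1$. If $t\ge10(\log m+2)$, then $\sum_{z\in\Lambda}e^{-\pi t^2|z|^2}\le3/2$. Sublattices may have any rank, and $\det\{0\}=1$.
\item[(T2)] (See Grayson \cite{Gra}.) Sublattices $\Lambda_1,\Lambda_2$ of a lattice satisfy
$\det(\Lambda_1\cap\Lambda_2)\det(\Lambda_1+\Lambda_2)\le\det\Lambda_1\det\Lambda_2$.
\item[(T3)] (R\'onyai, Babai and Ganapathy \cite{RBG}.) Let $f_1,\ldots,f_N$ be polynomials of degree at most $2$ in $m$ variables over a field. As $x$ varies, the set $\{i:f_i(x)\neq0\}$ takes at most $\binom{2N+m}{m}\le(2N+1)^m$ values.
\item[(T4)] (Balog--Szemer\'edi--Gowers and Pl\"unnecke; see \cite[Chapters~2 and~6]{TV}.) For finite subsets $\Gamma,\Gamma'$ of an abelian group, let $\En(\Gamma,\Gamma')$ count the solutions of $a_1+b_1=a_2+b_2$ with $a_i\in\Gamma$ and $b_i\in\Gamma'$. Write $\En(\Gamma)=\En(\Gamma,\Gamma)$. If $\En(\Gamma)\ge|\Gamma|^3/K$ with $K\ge2$, then there is $P\subseteq\Gamma$ with $|P|\ge K^{-O(1)}|\Gamma|$ whose $j$-fold sumset has size at most $K^{O(j)}|P|$ for all $j\ge1$.
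\item[(T5)] (B\'ezout's inequality and \cite[Theorems~14.7 and~14.9]{Mat}.) Over an algebraically closed field, let $Y$ be an irreducible affine variety and $F$ a hypersurface not containing it. The intersection cycle satisfies $\deg(Y\cdot F)\le\deg Y\deg F$, and $\mathrm{mult}_x(Y\cdot F)\ge\mathrm{mult}_xY\,\mathrm{mult}_xF$ at every point $x$.
\end{enumerate}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorems \ref{thm:count}--\ref{thm:int}}
We assume Proposition~\ref{prop:main} and begin with Theorem~\ref{thm:rank}. Let $\kappa=\corank M$ and $0\le j\le r$. The first $j$ columns of a uniform $X\in\XX$ are independent with probability at least $1/2$, and $Z_V(4)-1$ is nonnegative and increasing in $V$. Hence the average of $Z_V(4)-1$ over $j$-dimensional $V$ is $O(e^{-y^4})$. By \eqref{eq:cos} and \eqref{eq:fourier},
\begin{equation}\label{eq:moments}
\EE\binom{\kappa}{j}_q=\sum_{\dim V=j}\PP(MV=0)=\binom nj_qq^{-nj}\big(1+O(e^{-y^4})\big).
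\end{equation}
The corank of $G$ satisfies \eqref{eq:moments} with no error term.

For $c,l\ge1$, induction on $l$ gives
\[
\sum_{j=0}^{l-1}(-1)^jq^{\binom j2}\binom cj_q=(-1)^{l-1}q^{\binom l2}\binom{c-1}{l-1}_q.
\]
The right-hand side is at most $q^{\binom l2}\binom cl_q$ in absolute value. For $c=0$ the sum equals $1$. Take $c=\kappa-i$ and $l=r-i$, where $0\le i<r$, and multiply by $\binom\kappa i_q$. With $c_{i,j}=q^{\binom{j-i}2}\binom ji_q$ we obtain
\[
\Big|\mathbf 1_{\kappa=i}-\sum_{j=i}^{r-1}(-1)^{j-i}c_{i,j}\binom\kappa j_q\Big|\le c_{i,r}\binom\kappa r_q,
\]
which also holds trivially for $\kappa<i$. We have $c_{i,j}\binom nj_qq^{-nj}\ll q^{-(i^2+j^2)/2}$. Also $\PP(\kappa\ge r)\le\EE\binom\kappa r_q\ll q^{-r^2}$, and likewise for $G$. Taking expectations and summing over $i<r$ gives
\[
d_{\TV}(\rank M,\rank G)\ll e^{-y^4}+q^{-r^2/2}\ll q^{-y}.
\]

For Theorem~\ref{thm:count}, extend the $L_i$ to a basis of the dual space, and put $I_i=\FF_q$ for $i>k$. Let $(B_i)$ be the dual basis and let $\xi_i$ be uniform on $I_i$. Then $\sum_i\xi_iB_i$ is uniform on the $q^{n^2-k}\prod_{i\le k}|I_i|$ matrices satisfying the constraints. Apply Theorem~\ref{thm:rank} and use $|\GLn|\asymp q^{n^2}$.

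For Theorem~\ref{thm:int}, the product of the primes in $(e^y/2,e^y]$ exceeds $\exp(e^y/10)$. So one of them, say $q$, does not divide the index. The reductions of $B_1,\ldots,B_m$ then contain a basis of $\Mn$. Condition on the remaining signs. By Theorem~\ref{thm:rank}, the determinant vanishes modulo $q$ with probability $O(1/q)$. \qed

\subsection{Proof of Proposition \ref{prop:crude}}
We need two lemmas. For a space $\WW$ of matrices and a subspace $V$, write $\WW(V)=\{B\in\WW:BV=0\}$. The first lemma is in the spirit of the comparison between analytic rank and slice rank \cite{AKZ,CM}. Its last step is a variant of an argument of Flanders \cite{Fla}.

\begin{lem}\label{lem:structure}
Let $\WW\subseteq\mathrm{M}_n(\FF_Q)$ be a subspace, where $Q$ is a prime power, and let $4/n\le\varepsilon\le1$. Suppose the average of $|\ker B|$ over $B\in\WW$ is at least $Q^{\varepsilon n}$. Then there are subspaces $V_0,V_1,U_1\subseteq\FF_Q^n$ with
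\[
\dim V_0\le100/\varepsilon+\log_2n+1,\qquad\dim V_1\ge\varepsilon n/2,\qquad\dim U_1\ge\varepsilon n/5,
\]
such that $u^TBv=0$ for all $u\in U_1$, $B\in\WW(V_0)$ and $v\in V_1$.
\end{lem}

\begin{proof}
The average in question is $\sum_vQ^{-\dim\WW v}$. So there are at least $Q^{n+\varepsilon n}$ pairs $(u,v)$ with $u^T\WW v=0$. At most $2Q^{n+\varepsilon n/2}$ of them, hence at most half, have $\dim(\WW v)^\perp<\varepsilon n/2$ or $\dim(\WW^Tu)^\perp<\varepsilon n/2$. Therefore, for some $u$, the space $V_1=(\WW^Tu)^\perp$ has dimension at least $\varepsilon n/2$, and at least half of its elements $v$ satisfy $\dim(\WW v)^\perp\ge\varepsilon n/2$.

Let $v,v',v_1,v_2,\ldots$ be independent and uniform on $V_1$. Put
\[
\WW_j=\WW(\langle v_1,\ldots,v_j\rangle),\qquad C_j(v)=(\WW_jv)^\perp,\qquad\phi(j)=\EE\dim C_j(v).
\]
Then $\varepsilon n/4\le\phi(0)\le\phi(1)\le\cdots\le n$. So $\phi(j+1)-\phi(j)\le\varepsilon n/100$ for some $j\le100/\varepsilon$. Since $\WW_{j+1}v=\WW_{j+1}(v+v_{j+1})$, we have $C_{j+1}(v)\supseteq C_j(v)+C_j(v+v_{j+1})$. It follows that
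\[
\EE\dim\frac{C_j(v')}{C_j(v')\cap C_j(v)}\le\frac{\varepsilon n}{100}.
\]
Let $\mu$ be the average of this dimension over $v$ alone. We can fix $v_1,\ldots,v_j,v'$ so that $U_0=C_j(v')$ satisfies $\dim U_0-4\mu\ge\varepsilon n/5$. For $v\in V_1$ consider the bilinear form $F_v(B,u)=u^TBv$ on $\WW_j\times U_0$. Its average rank is $\mu$. Averaging the inequality $\rank F_v\le\rank F_{v-w}+\rank F_w$ over $w\in V_1$ shows that $\rank F_v\le2\mu$ for every $v\in V_1$.

Choose $v\in V_1$ such that $\rho=\rank F_v$ is maximal. Suppose the restriction of some $F_w$ to the product of the two kernels of $F_v$ has rank $\rho'$. In suitable bases $F_v$ and $F_w$ have submatrices
\[
\begin{pmatrix}I_\rho&0\\0&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}*&*\\ *&I_{\rho'}\end{pmatrix}
\]
in the same position. The corresponding minor of $sF_v+tF_w$ is a binary form of degree $\rho+\rho'$ containing the monomial $s^\rho t^{\rho'}$. By maximality of $\rho$, it vanishes to order at least $\rho'$ at each of the $Q+1\ge3$ rational points of the projective line. Hence $\rho'\le\rho/2$.

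Now replace $\WW_j$ by $\WW_j(\langle v\rangle)$, and $U_0$ by the kernel of $F_v$ in $U_0$. This lowers $\dim U_0$ by $\rho$ and at least halves the maximal rank. After at most $\log_2n+1$ such steps all the forms vanish, and $U_0$ has lost at most $4\mu$ dimensions. Let $U_1$ be what remains of $U_0$. Let $V_0$ be spanned by $v_1,\ldots,v_j$ and the vectors chosen in these steps.
\end{proof}

The second lemma is a version, for several equations, of the Schwartz--Zippel lemma with multiplicities \cite{DKSS}.

\begin{lem}\label{lem:bezout}
Let $f_1,\ldots,f_s\in\overline{\FF}_q[x_1,\ldots,x_m]$ have degree at most $n$, and suppose that $f_1,\ldots,f_j$ define a variety of codimension $j$ for every $j\le s$. Let $\zeta\in\FF_q^m$ have independent coordinates, each taking any given value with probability at most $1/H$. The probability that all the $f_j$ vanish to order at least $\rho>0$ at $\zeta$ is at most $(n/(\rho H))^s$.
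\end{lem}

\begin{proof}
By (T5), the intersection cycle of the $f_j$ has degree at most $n^s$, and has multiplicity at least $\rho^s$ at each such point. So it suffices to show that
\[
\EE\,\mathrm{mult}_\zeta Y\le H^{-s}\deg Y
\]
for every effective cycle $Y$ of pure codimension $s$. We induct on $m$, the case $m=0$ being trivial, and we may assume $Y$ is irreducible. If $Y$ lies in a hyperplane $x_m=t$, it has codimension $s-1$ there, and $\PP(\zeta_m=t)\le1/H$. Otherwise we condition on $\zeta_m=t$ and pass to $Y\cdot\{x_m=t\}$. This cycle has codimension $s$ in the hyperplane. By (T5), its degree is no larger than that of $Y$, and its multiplicities at points of the hyperplane are no smaller.
\end{proof}

We turn to the proposition. As in \cite{KKS}, we compare with a sparser random matrix. Put
\[
\varepsilon=y^{-b},\quad\delta=y^{-2b-8},\quad H=\min\{q,\lceil3/\varepsilon\rceil\},\quad D=\lfloor n/y^{4b+10}\rfloor,\quad \ell=\lfloor D/2\rfloor.
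\]
Since $b\le69$, we have $d\le \ell$ and $\ell+100/\varepsilon+\log_2n+2\le D\le\varepsilon n/4$. Let $J$ contain each of $1,\ldots,N$ independently with probability $\delta$. Let $M'=\sum_{i\in J}\zeta_iB_i$, where the $\zeta_i$ are independent copies of the difference of two independent uniform elements of $\{0,\ldots,H-1\}$.

The numbers $\EE\,\psi(a\zeta_i)$ lie in $[0,1]$ and are at least $1-4H^2\|a\|^2$. Consequently
\[
\EE\,\psi(\Tr(AM'))\ge e^{-8\delta H^2\Phi(A)}\ge e^{-y^{-7}\Phi(A)}.
\]
By \eqref{eq:fourier},
\begin{equation}\label{eq:compare}
\EE\, Z_X(y^{-7})\le\sum_{X\in\mathrm{M}_{n\times d}(\FF_q)}\PP(M'X=0)=\EE\,q^{d\corank M'}.
\end{equation}

Call $J$ \emph{good} if every $A\in\mathrm{M}_n(\overline\FF_q)$ of rank at most $D$ with at least $\varepsilon^2n^2/20$ nonzero coordinates has a nonzero coordinate indexed by $J$. Matrices of rank at most $D$ are parametrized by a quadratic map in $2nD$ variables. So (T3) gives
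\begin{equation}\label{eq:good}
\PP(J\text{ is not good})\le(2N+1)^{2nD}e^{-\delta\varepsilon^2n^2/20}\le\exp(-n^2/y^{4b+9}).
\end{equation}
Fix a good $J$. Let $Q$ be a power of $q$, and let $B$ be uniform on the $\FF_Q$-span $\WW$ of $(B_i)_{i\in J}$. We claim that
\begin{equation}\label{eq:unif}
\EE\,Q^{j\corank B}\le Q^{\varepsilon nj}\qquad(0\le j\le \ell).
\end{equation}
The left-hand side is $\sum_{x_1,\ldots,x_j}\PP(Bx_1=\cdots=Bx_j=0)$. Summing over one vector at a time, we see that it suffices to bound by $Q^{\varepsilon n}$ the average kernel size in $\WW(V)$, whenever $\dim V<\ell$.

If this bound fails, apply Lemma~\ref{lem:structure} to $\WW(V)$, and put $V_2=V+V_0$. Then $\dim V_2<D$, so there is $V_1'\subseteq V_1$ of dimension at least $\varepsilon n/4$ with $V_1'\cap V_2=0$. Under the trace pairing, the space $V_1'\otimes U_1$ spanned by the matrices $vu^T$ annihilates $\WW(V_2)$. Hence it lies in $\WW^\perp+\cM_{V_2}$, where $\cM_{V_2}$ is formed over $\FF_Q$. Choose a linear map $\sigma\colon V_1'\otimes U_1\to\cM_{V_2}$ with $A-\sigma(A)\in\WW^\perp$ for all $A$.

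The map $A\mapsto A-\sigma(A)$ is injective. So at least $\varepsilon^2n^2/20$ coordinates of $vu^T-\sigma(vu^T)$ are nonzero bilinear forms in $(u,v)\in U_1\times V_1'$. Over $\overline\FF_q$ there is a point at which none of these forms vanishes. The resulting matrix has rank at most $\dim V_2+1\le D$, and its coordinates indexed by $J$ are zero. This contradicts the goodness of $J$ and proves \eqref{eq:unif}.

If $H=q$, then the $\zeta_i$ are uniform on $\FF_q$, and \eqref{eq:unif} gives $\EE(q^{d\corank M'}\mid J)\le q^{\varepsilon nd}$.

Suppose $H<q$, so that $H\ge3/\varepsilon$. Let $Y\subseteq\overline\FF_q^{\,J}$ be the variety on which $\sum_{i\in J}x_iB_i$ has corank at least $\lceil2\varepsilon n\rceil$. By \eqref{eq:unif} and Markov's inequality, $|Y(\FF_Q)|\le Q^{|J|-\varepsilon n\ell}$ for every $Q$. By the Lang--Weil estimate, $Y$ has codimension at least $s=\lceil\varepsilon n\ell\rceil$. It is defined by the minors of size $n-\lceil2\varepsilon n\rceil+1$, so $s$ generic linear combinations of these minors satisfy the hypothesis of Lemma~\ref{lem:bezout}. They vanish to order at least $\varepsilon n$ wherever the corank is at least $4\varepsilon n$. Thus
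\[
\PP(\corank M'\ge4\varepsilon n\mid J)\le(\varepsilon H)^{-s}\le\exp(-n^2/y^{5b+11}).
\]
Finally, $q^{nd}\le\exp(n^2/y^{5b+11})$. Using \eqref{eq:good}, we find in both cases that
\[
\EE\,q^{d\corank M'}\le q^{4\varepsilon nd}+2\le\exp(dn/y^{b-2}).
\]
The proposition follows from \eqref{eq:compare}. \qed

\subsection{Proof of Proposition \ref{prop:family}}
Write $t\cdot P=\{tp:p\in P\}$. We first show that sets of matrices with small $\Phi$ grow under addition. For $t=2$, the device of reducing a sum of dilates modulo $t$ is used in \cite{GMT}.

\begin{lem}\label{lem:dilate}
Let $T\ge1$. The set $\{A\in\Mn:\Phi(A)\le T\}$ can be partitioned into at most $e^{Ty^4}$ classes with the following property. Every nonempty subset $P$ of a class satisfies $|P+t\cdot P|\ge|P|^{1+1/y}$ for some integer $2\le t\le2y$.
\end{lem}

\begin{proof}
Call a coordinate $a$ large if $\|a\|\ge1/(10y)$. Each of our matrices has at most $100y^2T$ large coordinates. Classify the matrices by the positions and values of these. The number of classes is at most $(1+Nq)^{100y^2T}\le e^{Ty^4}$.

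Given $P$, discard the large coordinates and lift the others to integers of absolute value less than $q/(10y)$. This gives a set $\tilde P$ of integer vectors with $|\tilde P|=|P|$. For $t\le2y$ the set $\tilde P+t\cdot\tilde P$ reduces injectively modulo $q$. It contains $|\tilde P\bmod t|$ disjoint translates of $t\cdot\tilde P$, so
\[
|P+t\cdot P|\ge|\tilde P\bmod t|\,|P|.
\]
There are at most $y$ primes $t\le2y$, and their product exceeds $e^y\ge q$. By the Chinese remainder theorem $\prod_t|\tilde P\bmod t|\ge|P|$, so one factor is at least $|P|^{1/y}$.
\end{proof}

\begin{lem}\label{lem:graph}
Let $\eta=\exp(-n/y^3)$. There is no pair consisting of a set $\Gamma\subseteq\XX\times\XX$ and an affine map $Y\colon\XX\times\XX\to\Mn$ such that
\begin{enumerate}
\item[(i)] $|\Gamma|\ge\eta|\XX|$, and $\En(\Gamma')\ge\eta|\Gamma'|^4/|\XX|$ for every $\Gamma'\subseteq\Gamma$;
\item[(ii)] $\Phi\circ Y\le4\tau$ on $\Gamma$, and $Y$ takes each value at most $q^{-n/2}|\XX|$ times on $\Gamma$.
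\end{enumerate}
\end{lem}

\begin{proof}
Suppose such a pair exists. Some $\Gamma'\subseteq\Gamma$ with $|\Gamma'|\ge\eta e^{-4n/y^4}|\XX|$ is mapped by $Y$ into a single class of Lemma~\ref{lem:dilate}, applied with $T=4\tau$. Then $\En(\Gamma')\ge|\Gamma'|^3/K$ for $K=\eta^{-3}$. Let $P\subseteq\Gamma'$ be given by (T4), and let $t$ be given by Lemma~\ref{lem:dilate} for $Y(P)$.

Some fibre $F$ of $Y$ in $P$ has size at least $|P|/|Y(P)|$. The set $P+t\cdot P+P$ contains a translate of $F$ for each element of $Y(P)+t\cdot Y(P)$. These translates are disjoint, since the linear part of $Y$ separates them. As $P+t\cdot P+P$ lies in the $(t+2)$-fold sumset of $P$,
\[
|Y(P)|^{1+1/y}\le|Y(P)+t\cdot Y(P)|\le K^{O(y)}|Y(P)|.
\]
So $|Y(P)|\le K^{O(y^2)}=e^{O(n/y)}$. But (ii) gives $|Y(P)|\ge K^{-O(1)}q^{n/2}$, a contradiction.
\end{proof}

We apply this to graphs of approximately additive functions, following an idea of Gowers \cite{Gow}.

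\begin{lem}\label{lem:additive}
Let $\cV\subseteq\XX$, and let $U\colon\cV\to\XX\setminus\{0\}$ satisfy $\Phi(XU(X)^T)\le\tau$ for all $X\in\cV$. For any functions $f,g\colon\XX\to\XX$, the set
\[
\Omega=\{(x,z)\in\XX^2:x+z\in\cV,\ U(x+z)=f(x)+g(z)\}
\]
has density less than $\beta=\exp(-n/(5y^3))$.
\end{lem}

\begin{proof}
First, each fibre $U^{-1}(u)$ has density less than $\eta$ in $\XX$. Otherwise $\Gamma=U^{-1}(u)\times\{0\}$ and $Y(X,w)=Xu^T$ would contradict Lemma~\ref{lem:graph}. Indeed, (i) holds by Cauchy--Schwarz, and (ii) holds because the linear map $X\mapsto Xu^T$ has rank at least $n$ when $u\ne0$.

Suppose $\Omega$ has density at least $\beta$. Delete the pairs whose $z$ occurs in fewer than $\beta|\XX|/2$ pairs. What remains, still called $\Omega$, has density at least $\beta/2$. The triples $(x,x',z)$ with $(x,z),(x',z)\in\Omega$ then have density at least $\beta^2/4$. Those with $f(x)=f(x')$ satisfy $U(x+z)=U(x'+z)$, so they have density at most $\eta\le\beta^2/8$. Hence we can fix $x,x'$ with $f(x)\ne f(x')$ such that
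\[
\Gamma=\{(z,g(z)):(x,z),(x',z)\in\Omega\}
\]
has size at least $\beta^2|\XX|/8\ge\eta|\XX|$.

Let $\Gamma_f$ be the graph of $f$, and let $\Gamma'\subseteq\Gamma$. At least $\beta|\XX||\Gamma'|/2$ pairs in $\Gamma_f\times\Gamma'$ have their sum in the graph of $U$, which has at most $|\XX|$ elements. So $\En(\Gamma_f,\Gamma')\ge\beta^2|\XX||\Gamma'|^2/4$. Since
\[
\En(\Gamma_f,\Gamma')^2\le\En(\Gamma_f)\En(\Gamma')\le|\XX|^3\En(\Gamma')
\]
and $\beta^4/16\ge\eta$, condition (i) of Lemma~\ref{lem:graph} holds. Now put
\begin{align*}
Y(z,w)&=(x+z)(f(x)+w)^T-(x'+z)(f(x')+w)^T\\
&=z(f(x)-f(x'))^T+(x-x')w^T+xf(x)^T-x'f(x')^T.
\end{align*}
The first line shows that $\Phi\circ Y\le4\tau$ on $\Gamma$, and the second that $Y$ is affine. Let $\Pi$ be an $(n-r)\times n$ matrix of full rank with $\Pi(x-x')=0$. The value $Y(z,w)$ determines $\Pi z(f(x)-f(x'))^T$, which is a linear function of $z$ of rank at least $n-r\ge n/2$. So (ii) holds as well, contradicting Lemma~\ref{lem:graph}.
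\end{proof}

We now prove the proposition. Let $\cV$ be the set of $X\in\XX$ described there, and suppose its density is at least $e^{-T_1}$. For $X\in\cV$ choose $U(X)\in\XX\setminus\{0\}$ with $XU(X)^T\in\cE_X$ and $\Phi(XU(X)^T)\le\tau$.

Let $e_j$ be the expected value of $\dim\cE_V$ when $V$ is spanned by the columns of $j$ independent uniform elements of $\XX$. The sequence $e_j$ is nondecreasing, and $e_{4R}\le12Rn/y^6$. Put $m=n/y^5$. There is $j$ with $3R\le j<4R$ and $e_{j+1}-e_j\le m/10$. Choose
\[
W_0,\ W_1,\ldots,W_{j-2R},\ x_1,\ldots,x_R,\ z_1,\ldots,z_R
\]
independently and uniformly from $\XX$. Let $V$ be the span of all their columns, and let $V'$ be the span when $W_0$ is omitted.

Random shifts allow us to reach the sparse set $\cV$ from a typical point. For $c\in\FF_q^R$ put $W(c)=W_0+\sum_{i=1}^Rc_iW_i$. For $1\le a,b\le R$, let $c_{a,b}$ be the first $c$, in a fixed ordering, with $x_a+z_b+W(c)\in\cV$. Put
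\[
U_{a,b}=U(x_a+z_b+W(c_{a,b})),
\]
and $U_{a,b}=0$ if there is no such $c$. We bound the probabilities of three events.

First, the $q^R$ matrices $x_1+z_1+W(c)$ are uniform and pairwise independent. By Chebyshev's inequality, $c_{1,1}$ fails to exist with probability at most $e^{T_1}q^{-R}\le1/10$.

Second, since $d\le n/2$, the columns of $W_0$ are independent modulo $V'$ with probability at least $9/10$. In that case there is an $r\times n$ matrix $\Pi$ with $\Pi V'=0$ and $\Pi W_0=I_r$. The map $A\mapsto(\Pi A)^T$ kills $\cE_{V'}$. For $X=x_a+z_b+W(c_{a,b})$, it sends $XU(X)^T\in\cE_V$ to $U_{a,b}$. So the span of the $U_{a,b}$ has dimension at most $\dim\cE_V-\dim\cE_{V'}$. By Markov's inequality, the dimension of this span exceeds $m$ with total probability at most $2/10$.

Third, if the span has dimension at most $m$, then at most $m$ of the $U_{a,b}$ lie outside the span of the others. The distribution of the array $(U_{a,b})$ is invariant under permutations of its rows and of its columns. So the probability that the dimension is at most $m$ and $U_{1,1}$ lies outside the span of the others is at most $m/R^2\le1/10$.

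Thus, with probability at least $1/2$, the vector $c_{1,1}$ exists and
\begin{equation}\label{eq:relation}
U(x_1+z_1+W(c_{1,1}))=\sum_{(a,b)\ne(1,1)}\gamma_{a,b}U_{a,b}
\end{equation}
for coefficients $\gamma_{a,b}\in\FF_q$ of which at most $m$ are nonzero. The number of possible pairs $(c_{1,1},\gamma)$ is at most $q^R(1+R^2q)^m\le\frac12e^{4ym}$. So we can fix this pair, and all the random matrices other than $x_1$ and $z_1$, in such a way that \eqref{eq:relation} holds for a proportion at least $e^{-4n/y^4}$ of the pairs $(x_1,z_1)$.

No term on the right of \eqref{eq:relation} depends on both $x_1$ and $z_1$. The right-hand side therefore has the form $f(x)+g(z_1)$, with $x=x_1+W(c_{1,1})$. This contradicts Lemma~\ref{lem:additive}. \qed

\subsection{Proof of Proposition \ref{prop:main}}
Put $T_0=n/y^{66}$. Proposition~\ref{prop:crude} with $b=69$ and $d=r$ gives
\begin{equation}\label{eq:T0}
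\EE\, Z_X(\lambda)\le e^{T_0}\qquad(\lambda\ge y^{-7}).
\end{equation}
Let $J$ contain each of $1,\ldots,N$ independently with probability $y^{-6}$. For every $A$,
\begin{equation}\label{eq:J}
e^{-4\Phi(A)}\le\EE_J\,e^{-4y^6\Phi_J(A)},\qquad\EE_J\,e^{-\Phi_J(A)}\le e^{-y^{-6}\Phi(A)/2}.
\end{equation}
The first inequality is Jensen's. The second follows from independence and the bound $1-e^{-s}\ge s/2$ for $0\le s\le1$.

\medskip\noindent\emph{A monotone family.}
Fix $J$. For $A\in\Mn$ let $[A]\subseteq\RR^J$ be the coset
\[
[A]=y\big((\Tr(AB_i)/q)_{i\in J}+\ZZ^J\big).
\]
Its shortest vectors have squared length $y^2\Phi_J(A)$. For a subspace $V$, the union $\Lambda_V=\bigcup_{A\in\cM_V}[A]$ is a lattice. Let $K_V=\{A\in\cM_V:[A]=[0]\}$. Call $V$ \emph{smooth} if $K_V=0$ and every sublattice of $\Lambda_V$ has determinant at least $1$. In that case nonzero vectors of $\Lambda_V$ have length at least $1$, and (T1) with $t=y$ gives
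\begin{equation}\label{eq:smooth}
\sum_{0\ne A\in\cM_V}e^{-4y^6\Phi_J(A)}\le\sum_{0\ne z\in\Lambda_V}e^{-4y^4|z|^2}\le e^{-y^4}.
\end{equation}

For any $V$, the sublattices of $\Lambda_V$ of minimal determinant are closed under sums, by (T2). Let $\Delta_V$ be the largest of them. It is a member of the canonical filtration of \cite{Gra}, and $\det\Delta_V\le1$.

If $V'\subseteq V$, then $\det(\Delta_{V'}\cap\Delta_V)\ge\det\Delta_{V'}$ by minimality in $\Lambda_{V'}$. So (T2) gives $\det(\Delta_{V'}+\Delta_V)\le\det\Delta_V$, whence $\Delta_{V'}\subseteq\Delta_V$. Define
\[
\cE_V=\{A\in\cM_V:[A]\cap\Delta_V\ne\varnothing\}.
\]
This is a subgroup, hence a subspace because $q$ is prime. The family $(\cE_V)$ is monotone. Since $\cE_V/K_V$ is a quotient of $\Delta_V$, we have $\dim\cE_V\le\dim K_V+\rank\Delta_V$.

By Poisson summation,
\[
\sum_{z\in\Delta_V}e^{-\pi|z|^2/4}\ge\frac{2^{\rank\Delta_V}}{\det\Delta_V}\ge2^{\rank\Delta_V}.
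\]
On the other hand, for $a\in\FF_q$,
\[
\sum_{l\in\ZZ}e^{-\pi y^2(a/q+l)^2/4}\le e^{-\|a\|^2}+3e^{-\pi y^2/16}\le(1+n^{-3})e^{-\|a\|^2}.
\]
So the sum of $e^{-\pi|z|^2/4}$ over $[A]$ is at most $\frac32e^{-\Phi_J(A)}$. Each coset meeting $\Delta_V$ comes from $|K_V|$ elements of $\cE_V$. Therefore
\begin{equation}\label{eq:dim}
2^{\dim\cE_V}\le|K_V|\,2^{\rank\Delta_V}\le\frac32\sum_{A\in\cE_V}e^{-\Phi_J(A)}.
\end{equation}

\medskip\noindent\emph{Almost all subspaces are smooth.}
Let $d=4Rr$ and $X'$ be as in Proposition~\ref{prop:family}, and note that $d\le n/y^{57}$. By \eqref{eq:J}, \eqref{eq:dim} and Proposition~\ref{prop:crude} with $b=9$,
\[
\EE_{J,X'}\,2^{\dim\cE_{X'}}\le\tfrac32\exp(dn/y^7).
\]
By Markov's inequality, $\EE_{X'}2^{\dim\cE_{X'}}\le\exp(2dn/y^7)$ outside a set of $J$ of probability at most $e^{-T_1}$. For the remaining $J$, Jensen's inequality gives the hypothesis of Proposition~\ref{prop:family}.

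If the column space of $X\in\XX$ is not smooth, the middle term in \eqref{eq:dim} is at least $2$. Then either $\cE_X$ contains some $A\ne0$ with $\Phi(A)\le\tau$, or
\[
\sum_{A\in\cM_X,\ \Phi(A)>\tau}e^{-\Phi_J(A)}\ge\frac13.
\]
By \eqref{eq:T0} and \eqref{eq:J}, the expectation of this sum is at most $\exp(T_0-y^{-6}\tau/4)\le\frac13e^{-T_1}$. Together with Proposition~\ref{prop:family}, this yields
\begin{equation}\label{eq:rare}
\PP_{J,X}(\text{the column space of $X$ is not smooth})\le3e^{-T_1}.
\end{equation}

\medskip\noindent\emph{The remaining subspaces.}
Let $S_X=\{A\in\cM_X:\Phi(A)\le T_0\}$. By \eqref{eq:T0}, the matrices outside $S_X$ contribute at most $e^{-3T_0}\EE\, Z_X(1)\le e^{-2T_0}$ to $\EE\, Z_X(4)$. Applying \eqref{eq:J} and \eqref{eq:smooth} to the others, we get
\begin{equation}\label{eq:final}
\EE\, Z_X(4)\le1+e^{-2T_0}+e^{-y^4}+\EE_{J,X}\big(|S_X|\,\mathbf 1_{\text{not smooth}}\big).
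\end{equation}

By Lemma~\ref{lem:dilate} there are $P\subseteq S_X$ and $t\le2y$ with $|P|\ge e^{-T_0y^4}|S_X|$ and $|P+t\cdot P|\ge|P|^{1+1/y}$. The set $P+t\cdot P$ lies in $\cM_X$, and $\Phi\le9y^2T_0$ on it. Hence
\[
\EE\,|S_X|^{1+1/y}\le e^{2T_0y^4+9T_0y^2}\,\EE\, Z_X(1)\le e^{3T_0y^4}.
\]
By H\"older's inequality and \eqref{eq:rare}, the last term in \eqref{eq:final} is at most
\[
e^{3T_0y^4}(3e^{-T_1})^{1/(y+1)}\le3\exp\Big(\frac{3n}{y^{62}}-\frac{n}{2y^{60}}\Big)\le e^{-y^4}.
\]
This completes the proof of Proposition~\ref{prop:main}, and with it the proofs of Theorems \ref{thm:count}--\ref{thm:int}. \qed

\section{More on large \texorpdfstring{$q$}{q}}
For the primes not covered by Theorem~\ref{thm:count}, sets of polylogarithmic size suffice.

\begin{cor}
Let $q$ be any prime, let $1\le k\le n^2$, and let $L_1,\ldots,L_k$ be linearly independent. If $|I_i|\ge\max\{2,(\log q)^{800}\}$ for all $i$, then
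\[
S((L_i)_{i=1}^k,(I_i)_{i=1}^k)=|\GLn|\prod_{i=1}^k\frac{|I_i|}{q}\cdot(1+O(1/n)).
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:count} we may assume $\log q>n^{1/400}$. Then $q\ge|I_i|\ge n^2$. The determinant is a nonzero polynomial of degree $n$ in any system of linear coordinates. By the Schwartz--Zippel lemma, it vanishes on a proportion at most $1/n$ of the constrained matrices. Finally, $|\GLn|=q^{n^2}(1+O(1/q))$.
\end{proof}

We have not optimized the exponent $1/400$. Our argument does not give an exponentially small error, and it says nothing about two-element sets when $q$ is very large. We leave both points open.

\begin{prob}
Is there $c>0$ such that Theorem~\ref{thm:rank} holds for every prime $q$ with error $O(e^{-cn})$?
\end{prob}

\begin{thebibliography}{99}
\bibitem{AKZ} K.~Adiprasito, D.~Kazhdan and T.~Ziegler. On the Schmidt and analytic ranks for trilinear forms. arXiv:2102.03659.
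\bibitem{AS} O.~Ahmadi and I.~E.~Shparlinski. Distribution of matrices with restricted entries over finite fields. \emph{Indag. Math.} 18, 2007.
\bibitem{CRR} L.~S.~Charlap, H.~D.~Rees and D.~P.~Robbins. The asymptotic probability that a random biased matrix is invertible. \emph{Discrete Math.} 82, 1990.
\bibitem{CM} A.~Cohen and G.~Moshkovitz. Structure vs.\ randomness for bilinear maps. \emph{Discrete Anal.}, 2022.
\bibitem{DKSS} Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. \emph{SIAM J. Comput.} 42, 2013.
\bibitem{Fla} H.~Flanders. On spaces of linear transformations with bounded rank. \emph{J. London Math. Soc.} 37, 1962.
\bibitem{FKS} J.~Fox, M.~Kwan and H.~Spink. Geometric and o-minimal Littlewood--Offord problems. arXiv:2106.04894.
\bibitem{Gor} O.~Gorodetsky. Statistics of entries of matrices from the general linear group over a finite field. arXiv:2610.29305.
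\bibitem{Gow} W.~T.~Gowers. A new proof of Szemer\'edi's theorem for arithmetic progressions of length four. \emph{Geom. Funct. Anal.} 8, 1998.
\bibitem{Gra} D.~R.~Grayson. Reduction theory using semistability. \emph{Comment. Math. Helv.} 59, 1984.
\bibitem{GK} A.~Grebennikov and M.~Kwan. Geometric Littlewood--Offord problems via lattice point counting. arXiv:2505.24699.
\bibitem{GMT} B.~Green, F.~Manners and T.~Tao. Sumsets and entropy revisited. \emph{Random Structures Algorithms} 66, 2025.
\bibitem{HSW} X.~Hu, Z.~Song and X.~Wu. Sharp singularity asymptotics for discrete random matrices. arXiv:2609.39463.
\bibitem{KK} J.~Kahn and J.~Koml\'os. Singularity probabilities for random matrices over finite fields. \emph{Combin. Probab. Comput.} 10, 2001.
\bibitem{KKS} J.~Kahn, J.~Koml\'os and E.~Szemer\'edi. On the probability that a random $\pm1$-matrix is singular. \emph{J. Amer. Math. Soc.} 8, 1995.
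\bibitem{Kom} J.~Koml\'os. On the determinant of $(0,1)$ matrices. \emph{Studia Sci. Math. Hungar.} 2, 1967.
\bibitem{Map} K.~Maples. Singularity of random matrices over finite fields. arXiv:1012.2372.
\bibitem{Mat} H.~Matsumura. \emph{Commutative Ring Theory}. Cambridge University Press, 1986.
\bibitem{MNV} R.~Meka, O.~Nguyen and V.~Vu. Anti-concentration for polynomials of independent random variables. \emph{Theory Comput.} 12, 2016.
\bibitem{Raj} I.~Rajagopal. Universality for cokernels of partially random integral matrices. arXiv:2607.06952.
\bibitem{RS} O.~Regev and N.~Stephens-Davidowitz. A reverse Minkowski theorem. \emph{Ann. of Math.} 199, 2024.
\bibitem{RBG} L.~R\'onyai, L.~Babai and M.~K.~Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.} 14, 2001.
\bibitem{TV} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.
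\bibitem{Tik} K.~Tikhomirov. Singularity of random Bernoulli matrices. \emph{Ann. of Math.} 191, 2020.
\bibitem{Wood} M.~M.~Wood. Random integral matrices and the Cohen--Lenstra heuristics. \emph{Amer. J. Math.} 141, 2019.
\end{thebibliography}

\end{document}
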